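\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\vv}{\bm{v}}
\newcommand{\uu}{\bm{u}}
\newcommand{\FF}{\bm{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Gv}{\Gamma_{\bm{v}}}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global weak existence for a Cahn--Hilliard--Darcy system modelling tumour growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garcke and Lam on global weak solutions to a three-dimensional Cahn--Hilliard--Darcy system with nutrient, chemotaxis and active transport. The proof includes the regularity of the pressure and the velocity, and the bounds that are uniform in the model parameters. Darcy's law is treated as a non-negative addition to the mobility, so the pressure plays no part in the approximation. The nutrient equation is tested only with the nutrient itself, which allows us to discretise it by polynomials. A single interpolation inequality gives the $H^3$-estimate. The smallness condition on the chemotaxis parameter in the original theorem is not needed.
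\end{abstract}

\section{Introduction}

Phase field models describe a tumour and the tissue around it as two components of a mixture. This note concerns the model of Garcke, Lam, Sitka and Styles \cite{GLSS}, in which the mixture moves according to Darcy's law and feeds on a nutrient. Given a bounded domain $\Omega\subset\R^3$ and $T>0$, the equations in $Q:=\Omega\times(0,T)$ are
\begin{subequations}\label{sys}
\begin{align}
\Div\vv&=\Gv,\qquad \vv=-K\big(\nabla p-(\mu+\chi\sigma)\nabla\varphi\big),\\
\pd_t\varphi+\Div(\varphi\vv)&=\Div(m(\varphi)\nabla\mu)+\Gamma_\varphi,\\
\mu&=A\Psi'(\varphi)-B\Delta\varphi-\chi\sigma,\\
\pd_t\sigma+\Div(\sigma\vv)&=\Div\big(n(\varphi)(D\nabla\sigma-\chi\nabla\varphi)\big)-\mathcal S.
\end{align}
\end{subequations}
The unknowns are the phase field $\varphi$, its chemical potential $\mu$, the nutrient $\sigma$, the velocity $\vv$ and the pressure $p$. The constant $K$ is the permeability, $\chi$ measures chemotaxis and active transport, and $\Gv$, $\Gamma_\varphi$, $\mathcal S$ are sources. With $\bm n$ the outer normal and $\Sigma:=\pd\Omega\times(0,T)$, the problem is completed by
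\begin{equation}\label{bc}
\begin{gathered}
\pd_{\bm n}\varphi=\pd_{\bm n}\mu=\pd_{\bm n}p=\vv\cdot\bm n=0,\qquad
n(\varphi)D\pd_{\bm n}\sigma=b(\sigma_\infty-\sigma)\quad\text{on }\Sigma,\\
\varphi(0)=\varphi_0,\qquad\sigma(0)=\sigma_0\quad\text{in }\Omega.
\end{gathered}
\end{equation}

Without the nutrient, weak solutions were constructed by Feng and Wise \cite{FW} for vanishing sources, and by Jiang, Wu and Zheng \cite{JWZ} for a prescribed source. The system without flow is analysed in \cite{GLN,GLD}. For the full problem, Garcke and Lam \cite[Thm.~2.1]{GL} proved global existence, regularity of $p$ and $\vv$, and bounds uniform in $K$, $b$ and $\chi$. We are not aware of a second proof of their theorem. The closest later results impose other boundary conditions on the flow, and they use a quasi-static nutrient \cite{GLS,EG2} or pass through Brinkman's law \cite{EG1,EG2,KS}.

The proof in \cite{GL} is a Galerkin argument built on the physical free energy. It involves a density lemma in $W^{1,5}$, a duality estimate for the pressure, two versions of the energy inequality, and a bootstrap through a scale of spaces $W^{2,l}$. It also uses bounds for the spectral projections in $L^r$ and $W^{1,5}$, which orthogonality alone does not provide. Our aim is to prove the same theorem without these steps. We keep the Galerkin method and make three changes.

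\begin{enumerate}
\item Put $w:=\mu+\chi\sigma$. The Darcy subsystem is equivalent to $\vv=\uu-K\PP(\varphi\nabla w)$, where $\PP$ is the Helmholtz projection and $\uu$ depends only on $\Gv$. The flow therefore adds a non-negative term to the mobility, and the pressure is needed only after the limit has been taken.
\item We test the nutrient equation with a large multiple of $\sigma$ instead of $D\sigma+\chi(1-\varphi)$. The resulting energy has no indefinite cross term. Moreover, $\varphi$ and $\sigma$ no longer have to lie in the same Galerkin space. We take polynomials for $\sigma$, and density in $W^{1,5}$ is then Weierstrass' theorem.
\item The assumed growth of $\Psi''$, of order less than four, is exactly what is needed to close the $H^3$-estimate by one application of Young's inequality.
\end{enumerate}

These devices have precedents. Darcy's law is written with the force $\varphi\nabla\mu$ in \cite{FW}, and a similar form is discussed in \cite[\S8]{GL}. Subtracting a field with the prescribed divergence is used for Brinkman flow by Ebenbeck and Garcke \cite{EG2}. The test functions $\mu+\chi\sigma$ and a weighted $\sigma$ come from Garcke and Lam's work on the Dirichlet problem without flow \cite{GLD}; see also \cite{EGN}. Absorption in the $H^3$-estimate is familiar for the quartic potential, cf.\ \cite{JWZ}. Our compactness argument is that of Hopf \cite{Hopf}, and the interpolation exponents for the convection terms and the pressure are those of \cite{GL}. What is new here is the combination, in particular the use of the decoupled estimate to choose the two Galerkin spaces independently. No result from these papers is used in the proof.

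Section \ref{sec:main} contains the assumptions and the theorem. The approximation is set up in Section \ref{sec:gal} and estimated in Section \ref{sec:est}, and the limit is taken in Section \ref{sec:lim}. Section \ref{sec:disc} comments on two dimensions and on the asymptotic limits.

\paragraph{Notation.}
Function spaces are taken over $\Omega$, and boldface indicates vector fields. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2$, with a subscript $\pd\Omega$ for those of $L^2(\pd\Omega)$. We abbreviate $L^r(0,T;X)$ to $L^r(X)$, and similarly $W^{1,r}(X)$. The mean of $z$ is $\overline z$, and $L^2_0:=\{z\in L^2:\overline z=0\}$.

\paragraph{Useful preliminaries.}
Let $\pd\Omega$ be of class $C^3$. For $z\in L^2_0$, let $\NN z\in H^1\cap L^2_0$ solve $(\nabla\NN z,\nabla\zeta)=(z,\zeta)$ for all $\zeta\in H^1$. By elliptic regularity \cite[\S\S2.4--2.5]{Gri}, $\pd_{\bm n}\NN z=0$ and
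\begin{equation}\label{ell}
\norm{\NN z}_{H^{j+2}}\le C\norm{z}_{H^j}\qquad\text{for } z\in H^j\cap L^2_0,\ j=0,1.
\end{equation}
Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2$ consisting of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\to\infty$. These functions also form an orthogonal basis of $H^1$, and they lie in $H^3\subset C^1(\overline\Omega)$ by \eqref{ell}.

The Helmholtz projection $\PP$ is the orthogonal projection of $\bm L^2$ onto the orthogonal complement of $\{\nabla\zeta:\zeta\in H^1\}$. Besides $H^1\subset L^6$, we use the following cases of the Gagliardo--Nirenberg inequality \cite[Part 1, Thm.~10.1]{Fri}:
\begin{gather}
\norm{z}_{L^\infty}+\norm{\nabla z}_{L^3}\le C\norm{z}_{H^3}^{1/4}\norm{z}_{H^1}^{3/4},\label{GN1}\\
\norm{\nabla z}_{L^\infty}+\norm{\nabla^2z}_{L^3}\le C\norm{z}_{H^3}^{3/4}\norm{z}_{H^1}^{1/4},\label{GN2}\\
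\norm{z}_{L^4}\le C\norm{z}_{H^1}^{3/4}\norm{z}^{1/4},\qquad
\norm{z}_{L^{10/3}}\le C\norm{z}_{H^1}^{3/5}\norm{z}^{2/5}.\label{GN3}
\end{gather}

\section{Main results}\label{sec:main}

\begin{assump}\label{ass}
Below, $m_0,m_1,n_0,n_1$ and $R_0,\dots,R_5$ are positive constants.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item $A,B,D,K>0$ and $b,\chi\ge0$.
\item $m,n\in C(\R)$ satisfy $m_0\le m\le m_1$ and $n_0\le n\le n_1$.
\item $\Gamma_\varphi=\Lambda_\varphi(\varphi,\sigma)-\Theta_\varphi(\varphi,\sigma)\mu$ and $\mathcal S=\Lambda_S(\varphi,\sigma)-\Theta_S(\varphi,\sigma)\mu$, where $\Lambda_i,\Theta_i\in C(\R^2)$, $\Theta_\varphi\ge0$, and
\[
|\Theta_i|\le R_0,\qquad|\Lambda_i(s,r)|\le R_0(1+|s|+|r|)\qquad\text{for } i\in\{\varphi,S\}.
\]
\item $\Gv\in L^4(L^2_0)$ is given.
\item $\Psi\in C^2(\R)$ is non-negative and, for some $q\in[0,4)$ and all $s\in\R$,
\[
\Psi(s)\ge R_1s^2-R_2,\qquad|\Psi''(s)|\le R_3(1+|s|^q).
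\]
In addition, either \textup{(a)} $|\Psi'(s)|\le R_4(1+|s|)$ for all $s$, or \textup{(b)} $\Theta_\varphi\ge R_5$.
\item $\varphi_0\in H^1$, $\sigma_0\in L^2$ and $\sigma_\infty\in L^2(\Sigma)$.
\end{enumerate}
\end{assump}

These conditions follow from \cite[Assumption 2.1]{GL}, whose two cases give (a) with $q=0$, and (b). The further condition $A>2\chi^2/(DR_1)$ imposed there is dropped.

To a quadruple $(\varphi,\mu,\sigma,\vv)$ we associate the time-dependent functionals
\begin{equation}\label{fg}
\begin{aligned}
\dual{f}{\zeta}&:=\big(\varphi\vv-m(\varphi)\nabla\mu,\nabla\zeta\big)+(\Gamma_\varphi,\zeta),\\
\dual{g}{\eta}&:=\big(\sigma\vv-n(\varphi)(D\nabla\sigma-\chi\nabla\varphi),\nabla\eta\big)-(\mathcal S,\eta)+b(\sigma_\infty-\sigma,\eta)_{\pd\Omega},
\end{aligned}
\end{equation}
for $\zeta\in H^1$ and $\eta\in W^{1,5}$. We read $\Div(\varphi\vv)$ as the functional $\zeta\mapsto-(\varphi\vv,\nabla\zeta)$, and likewise $\Div(\sigma\vv)$. The notion of solution is that of \cite{GL}.

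\begin{defn}[Weak solutions]\label{def}
A weak solution of \eqref{sys}--\eqref{bc} consists of functions
\begin{gather*}
\varphi\in X_\varphi:=L^\infty(H^1)\cap L^2(H^3)\cap W^{1,8/5}((H^1)^*),\\
\sigma\in X_\sigma:=L^\infty(L^2)\cap L^2(H^1)\cap W^{1,5/4}((W^{1,5})^*),\\
\mu\in L^2(H^1),\qquad\vv\in L^2(\bm L^2),\qquad p\in L^{8/5}(H^1\cap L^2_0)
\end{gather*}
with $\varphi(0)=\varphi_0$ in $L^2$ and $\sigma(0)=\sigma_0$ in $(H^1)^*$, such that for a.e.\ $t$ and all $\zeta\in H^1$,
\begin{subequations}
\begin{gather}
\pd_t\varphi=f\ \text{ in }(H^1)^*,\qquad\pd_t\sigma=g\ \text{ in }(W^{1,5})^*,\label{w:ev}\\
(\mu+\chi\sigma,\zeta)=A(\Psi'(\varphi),\zeta)+B(\nabla\varphi,\nabla\zeta),\label{w:mu}\\
(\nabla p,\nabla\zeta)=K^{-1}(\Gv,\zeta)+((\mu+\chi\sigma)\nabla\varphi,\nabla\zeta),\label{w:p}\\
\vv=-K\big(\nabla p-(\mu+\chi\sigma)\nabla\varphi\big)\ \text{ in }\bm L^2.\label{w:v}
\end{gather}
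\end{subequations}
\end{defn}

\begin{thm}[Existence and uniform bounds]\label{thm}
Let $\Omega\subset\R^3$ be a bounded $C^3$ domain, let Assumption \ref{ass} hold, and put $\gamma_*:=\norm{\Gv}_{L^4(L^2)}$. Then \eqref{sys}--\eqref{bc} has a weak solution with $p\in L^{8/7}(H^2)$ and $\vv\in L^{8/7}(\bm H^1)$, and
\begin{equation}\label{bound}
\begin{aligned}
&\norm{\varphi}_{X_\varphi}+\norm{\sigma}_{X_\sigma}+\norm{\mu}_{L^2(H^1)}+b^{1/2}\norm{\sigma}_{L^2(\Sigma)}+\norm{p}_{L^{8/5}(H^1)\cap L^{8/7}(H^2)}\\
&\quad+K^{-1/2}\Big(\norm{\vv}_{L^2(\bm L^2)\cap L^{8/7}(\bm H^1)}+\norm{\Div(\varphi\vv)}_{L^{8/5}((H^1)^*)}\\
&\hspace{7em}+\norm{\Div(\sigma\vv)}_{L^{5/4}((W^{1,5})^*)}\Big)\le C\big(1+K^{1/2}+K^{-1}\gamma_*\big).
\end{aligned}
\end{equation}
The constant $C$ depends only on $\Omega$, $T$ and the data in Assumption \ref{ass}. It is independent of $K$, and it depends on $b$ and $\chi$ only through an upper bound for them.
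\end{thm}

The right-hand side of \eqref{bound} is thus bounded uniformly for $b,\chi\in(0,1]$, and also for $K\in(0,1]$ if $\Gv=0$. Hence Theorem \ref{thm} contains \cite[Thm.~2.1]{GL}. From now on, all positive constants $c$, $C$, $C_1$ have the dependence stated in the theorem. In particular, they do not depend on the Galerkin index $k$.

\section{Galerkin approximation}\label{sec:gal}

Set $\gamma(t):=\norm{\Gv(t)}$ and $\uu:=-\nabla\NN\Gv$. Then
\begin{equation}\label{u}
(\uu,\nabla\zeta)=-(\Gv,\zeta)\quad\text{for all }\zeta\in H^1,\qquad\norm{\uu}_{\bm H^1}\le C\gamma.
\end{equation}
Let $V_k:=\operatorname{span}\{e_1,\dots,e_k\}$. The projection $\Pi_k$ onto $V_k$ is orthogonal in both $L^2$ and $H^1$. Let $Z_k$ be the space of polynomials on $\Omega$ of degree at most $k$. Smooth functions on $\R^3$ are dense in $W^{1,5}$, and they can be approximated by polynomials in $C^1(\overline\Omega)$. So $\bigcup_kZ_k$ is dense in $W^{1,5}$ and in $L^2$.

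For $\varphi_k\in V_k$ and $\sigma_k\in Z_k$ we define
\begin{equation}\label{aux}
w_k:=A\Pi_k\Psi'(\varphi_k)-B\Delta\varphi_k\in V_k,\quad
\mu_k:=w_k-\chi\sigma_k,\quad
\vv_k:=\uu-K\PP(\varphi_k\nabla w_k),
\end{equation}
and we let $f_k,g_k$ be the functionals \eqref{fg} associated to $(\varphi_k,\mu_k,\sigma_k,\vv_k)$. The approximate problem is
\begin{equation}\label{gal}
(\pd_t\varphi_k,\zeta)=\dual{f_k}{\zeta}\quad\forall\zeta\in V_k,\qquad
(\pd_t\sigma_k,\eta)=\dual{g_k}{\eta}\quad\forall\eta\in Z_k,
\end{equation}
where $\varphi_k(0)$ and $\sigma_k(0)$ are the $L^2$-projections of $\varphi_0$ and $\sigma_0$ onto $V_k$ and $Z_k$.

This is a system of ordinary differential equations in $V_k\times Z_k$. Its right-hand side is continuous in the unknowns and measurable in $t$. On bounded sets it is dominated by a multiple of the integrable function $1+\gamma+\norm{\sigma_\infty}_{\pd\Omega}$. By Carath\'eodory's theorem \cite[Chap.~2, \S1]{CL} there is an absolutely continuous local solution, which can be continued as long as it stays bounded.

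\section{A priori estimates}\label{sec:est}

We omit the index $k$ in this section.

\subsection{Energy inequality}

Let
\[
E:=\int_\Omega A\Psi(\varphi)+\frac B2|\nabla\varphi|^2\,\mathrm dx,\qquad Y:=1+E+\norm{\sigma}^2.
\]
By (A5), $\norm{\varphi}_{H^1}^2\le CY$. By (A3), the sources can be written as $\Gamma_\varphi=\ell_\varphi-\Theta_\varphi w$ and $\mathcal S=\ell_S-\Theta_Sw$, where $\ell_i:=\Lambda_i+\chi\Theta_i\sigma$ satisfies $\norm{\ell_i}\le CY^{1/2}$. Since $\PP$ is an orthogonal projection that annihilates gradients, \eqref{u} and \eqref{aux} give
\begin{equation}\label{conv}
\begin{aligned}
(\varphi\vv,\nabla w)&=(\varphi\uu,\nabla w)-K\norm{\PP(\varphi\nabla w)}^2=(\varphi\uu,\nabla w)-K^{-1}\norm{\vv-\uu}^2,\\
(\sigma\vv,\nabla\sigma)&=\tfrac12(\uu,\nabla(\sigma^2))=-\tfrac12(\Gv,\sigma^2).
\end{aligned}
\end{equation}

\paragraph{The phase field.}
As $\pd_t\varphi\in V_k$, we have $\ddt E=(\pd_t\varphi,w)$. Taking $\zeta=w$ in \eqref{gal} and using \eqref{conv}, we find
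\[
\ddt E+(m\nabla w,\nabla w)+(\Theta_\varphi w,w)+K^{-1}\norm{\vv-\uu}^2=(\varphi\uu+\chi m\nabla\sigma,\nabla w)+(\ell_\varphi,w).
\]
We claim that
\[
\norm{w}_{H^1}^2\le C\big((m\nabla w,\nabla w)+(\Theta_\varphi w,w)+Y\big).
\]
In case (b) of (A5) this is immediate. In case (a) it follows from Poincar\'e's inequality, because $\overline w=A\overline{\Psi'(\varphi)}$ is bounded by $CY^{1/2}$. This is the only place where the two cases differ. Since $\norm{\varphi\uu}\le\norm{\varphi}_{L^6}\norm{\uu}_{L^3}\le C\gamma Y^{1/2}$, Young's inequality now yields
\begin{equation}\label{E1}
\ddt E+c\norm{w}_{H^1}^2+K^{-1}\norm{\vv-\uu}^2\le C_1\norm{\nabla\sigma}^2+C(1+\gamma^2)Y.
\end{equation}

\paragraph{The nutrient.}
Taking $\eta=\sigma$ in \eqref{gal} and using \eqref{conv}, we find
\begin{multline*}
\frac12\ddt\norm{\sigma}^2+D(n\nabla\sigma,\nabla\sigma)+b\norm{\sigma}_{\pd\Omega}^2\\
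=-\tfrac12(\Gv,\sigma^2)+\chi(n\nabla\varphi,\nabla\sigma)+(\Theta_Sw-\ell_S,\sigma)+b(\sigma_\infty,\sigma)_{\pd\Omega}.
\end{multline*}
By \eqref{GN3}, $|(\Gv,\sigma^2)|\le C\gamma Y^{1/4}\norm{\sigma}_{H^1}^{3/2}$. We add $Dn_0\norm{\sigma}^2$ to both sides and apply Young's inequality to obtain
\begin{equation}\label{E2}
\ddt\norm{\sigma}^2+Dn_0\norm{\sigma}_{H^1}^2+b\norm{\sigma}_{\pd\Omega}^2\le C(1+\gamma^4)Y+CY^{1/2}\norm{w}+b\norm{\sigma_\infty}_{\pd\Omega}^2.
\end{equation}

\paragraph{The weighted sum.}
Fix $\kappa\ge1$ with $\kappa Dn_0\ge C_1+1$, and add $\kappa$ times \eqref{E2} to \eqref{E1}. This absorbs $C_1\norm{\nabla\sigma}^2$. Since $w$ enters \eqref{E2} only to the first power, we can use $\kappa CY^{1/2}\norm{w}\le\frac c2\norm{w}^2+CY$. Thus $Y_\kappa:=1+E+\kappa\norm{\sigma}^2\ge Y$ satisfies
\[
\ddt Y_\kappa+\frac c2\norm{w}_{H^1}^2+\norm{\sigma}_{H^1}^2+b\norm{\sigma}_{\pd\Omega}^2+K^{-1}\norm{\vv-\uu}^2\le C(1+\gamma^4)Y_\kappa+C\norm{\sigma_\infty}_{\pd\Omega}^2.
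\]
We have $Y_\kappa(0)\le C$, because $\Psi(s)\le C(1+s^6)$, $\norm{\varphi(0)}_{H^1}\le\norm{\varphi_0}_{H^1}$ and $\norm{\sigma(0)}\le\norm{\sigma_0}$. As $\gamma^4\in L^1(0,T)$, Gronwall's inequality shows that the solution extends to $[0,T]$ and that
\begin{equation}\label{energy}
\begin{gathered}
\norm{\varphi}_{L^\infty(H^1)}+\norm{\sigma}_{L^\infty(L^2)\cap L^2(H^1)}+\norm{w}_{L^2(H^1)}+\norm{\mu}_{L^2(H^1)}+b^{1/2}\norm{\sigma}_{L^2(\Sigma)}\le C,\\
\norm{\vv}_{L^2(\bm L^2)}\le C(K^{1/2}+\gamma_*).
\end{gathered}
\end{equation}

\subsection{Higher order estimates}

By (A5), \eqref{GN1} and the bound for $\varphi$ in $L^\infty(H^1)$,
\[
\norm{\Psi'(\varphi)}_{H^1}\le C\big(1+\norm{\varphi}_{L^\infty}^q\big)\big(1+\norm{\varphi}_{H^1}\big)\le C\big(1+\norm{\varphi}_{H^3}^{q/4}\big).
\]
We apply \eqref{ell} to $\varphi-\overline\varphi=\NN(-\Delta\varphi)$, where $-B\Delta\varphi=w-A\Pi_k\Psi'(\varphi)$. As $\Pi_k$ is a contraction in $H^1$, this gives
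\[
\norm{\varphi}_{H^3}\le C\big(1+\norm{w}_{H^1}+\norm{\varphi}_{H^3}^{q/4}\big).
\]
The left-hand side is finite since $V_k\subset H^3$, and $q/4<1$. So Young's inequality absorbs the last term, and \eqref{energy} implies
\begin{equation}\label{H3}
\norm{\varphi}_{L^2(H^3)}+\norm{\Psi'(\varphi)}_{L^2(H^1)}\le C.
\end{equation}

\subsection{Estimates for the convection terms}

By \eqref{energy}, \eqref{H3}, \eqref{GN1} and \eqref{GN3}, we have $\norm{\varphi}_{L^8(L^\infty)}+\norm{\sigma}_{L^{10/3}(Q)}\le C$. H\"older's inequality, with $\frac18+\frac12=\frac58$ and $\frac3{10}+\frac12=\frac45$, gives
\begin{equation}\label{prod}
\norm{\varphi\nabla w}_{L^{8/5}(\bm L^2)}\le C,\qquad
\norm{\varphi\vv}_{L^{8/5}(\bm L^2)}+\norm{\sigma\vv}_{L^{5/4}(Q)}\le C(K^{1/2}+\gamma_*).
\end{equation}
All other terms in \eqref{fg} are bounded in $L^2((H^1)^*)$, by \eqref{energy}, (A2), (A3) and the trace theorem. Therefore
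\begin{equation}\label{fgbound}
\norm{f}_{L^{8/5}((H^1)^*)}+\norm{g}_{L^{5/4}((W^{1,5})^*)}\le C(1+K^{1/2}).
\end{equation}

\section{Passing to the limit}\label{sec:lim}

For compactness it suffices to control time derivatives against fixed test functions.

\begin{lemma}\label{comp}
Let $y_k\rightharpoonup y$ in $L^2(H^1)$. Suppose that, for each $\eta$ in a dense subset of $L^2$, the functions $t\mapsto(y_k(t),\eta)$ with $k$ large are bounded in $W^{1,1}(0,T)$. Then $y_k\to y$ in $L^2(Q)$.
\end{lemma}

\begin{proof}
Put $z_k:=y_k-y$. The embedding $W^{1,1}(0,T)\subset L^2(0,T)$ is compact, so $(z_k,\eta)\to0$ in $L^2(0,T)$ for $\eta$ in the dense subset. Since $z_k$ is bounded in $L^2(Q)$, the same holds for every $\eta\in L^2$. By Parseval's identity,
\[
\norm{z_k}_{L^2(Q)}^2\le\sum_{j\le N}\norm{(z_k,e_j)}_{L^2(0,T)}^2+\lambda_{N+1}^{-1}\norm{\nabla z_k}_{L^2(Q)}^2.
\]
Let $k\to\infty$ and then $N\to\infty$.
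\end{proof}

Along a subsequence, $(\varphi_k,w_k,\mu_k,\sigma_k,\vv_k)$ converges weakly or weakly-$*$ to a limit $(\varphi,w,\mu,\sigma,\vv)$, in the spaces appearing in \eqref{energy} and \eqref{H3}. Clearly $w=\mu+\chi\sigma$ and $\pd_{\bm n}\varphi=0$. By lower semicontinuity, the limit satisfies \eqref{energy} and $\norm{\varphi}_{L^2(H^3)}\le C$. It therefore also satisfies \eqref{prod} and \eqref{fgbound}, which were derived from these bounds alone.

By \eqref{gal} and \eqref{fgbound}, Lemma \ref{comp} applies to $\varphi_k$ with the dense set $\bigcup_jV_j$, and to $\sigma_k$ with $\bigcup_jZ_j$. After a further extraction, $\varphi_k\to\varphi$ and $\sigma_k\to\sigma$ in $L^2(Q)$, a.e.\ in $Q$, and in $L^2$ for a.e.\ $t$. This has two consequences.
\begin{itemize}
\item $m(\varphi_k)$, $n(\varphi_k)$ and $\Theta_i(\varphi_k,\sigma_k)$ converge strongly in $L^2(Q)$, by dominated convergence.
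\item $\Psi'(\varphi_k)$ and $\Lambda_i(\varphi_k,\sigma_k)$ are bounded in $L^2(Q)$ and converge a.e., so they converge weakly in $L^2(Q)$ to their pointwise limits.
\end{itemize}
Every remaining nonlinear term in $f_k$ and $g_k$, and also $\varphi_k\nabla w_k$, is the product of a strongly and a weakly convergent sequence in $L^2(Q)$. Each such product converges weakly in $L^1(Q)$ to the product of the limits. The boundary term converges because the trace operator is linear and bounded on $H^1$.

\paragraph{The evolution equations and initial conditions.}
Let $\zeta\in V_j$ and $\eta\in Z_j$. For $k\ge j$, \eqref{gal} reads
\[
(\varphi_k(t)-\varphi_0,\zeta)=\int_0^t\dual{f_k}{\zeta}\,\mathrm ds,\qquad
(\sigma_k(t)-\sigma_0,\eta)=\int_0^t\dual{g_k}{\eta}\,\mathrm ds.
\]
Since $\zeta,\eta\in C^1(\overline\Omega)$, weak convergence in $L^1(Q)$ is enough to let $k\to\infty$. By density and \eqref{fgbound}, we obtain for a.e.\ $t$
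\[
\varphi(t)=\varphi_0+\int_0^tf\,\mathrm ds\ \text{ in }(H^1)^*,\qquad
\sigma(t)=\sigma_0+\int_0^tg\,\mathrm ds\ \text{ in }(W^{1,5})^*.
\]
This proves \eqref{w:ev} and shows that $\varphi\in X_\varphi$ and $\sigma\in X_\sigma$. The representatives given by these formulas start from $\varphi_0$ and $\sigma_0$. They are bounded in $H^1$ and $L^2$ respectively, hence weakly continuous in these spaces. By compact embedding they are continuous in $L^2$ and $(H^1)^*$ respectively, so the initial conditions hold.

In the same way, the identity $(w_k,\zeta)=A(\Psi'(\varphi_k),\zeta)+B(\nabla\varphi_k,\nabla\zeta)$ for $\zeta\in V_j$ passes to the limit and gives \eqref{w:mu}.

\paragraph{The pressure and the velocity.}
By \eqref{prod}, $\varphi_k\nabla w_k$ converges to $\varphi\nabla w$ weakly in $L^{8/5}(\bm L^2)$, so $\vv=\uu-K\PP(\varphi\nabla w)$. Put $\FF:=w\nabla\varphi$. For a.e.\ $t$ we have $\varphi w\in H^1$ and $\nabla(\varphi w)=\varphi\nabla w+\FF$. Hence
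\begin{equation}\label{v}
\vv=\uu+K\PP\FF.
\end{equation}
By H\"older's inequality, \eqref{GN1} and \eqref{GN2},
\begin{align*}
\norm{\FF}&\le\norm{w}_{L^6}\norm{\nabla\varphi}_{L^3}\le C\norm{w}_{H^1}\norm{\varphi}_{H^3}^{1/4},\\
\norm{\FF}_{\bm H^1}&\le C\norm{w}_{H^1}\big(\norm{\nabla\varphi}_{L^\infty}+\norm{\nabla^2\varphi}_{L^3}\big)\le C\norm{w}_{H^1}\norm{\varphi}_{H^3}^{3/4}.
\end{align*}
Both $\norm{w}_{H^1}$ and $\norm{\varphi}_{H^3}$ are bounded in $L^2(0,T)$, so
\begin{equation}\label{F}
\norm{\FF}_{L^{8/5}(\bm L^2)}+\norm{\FF}_{L^{8/7}(\bm H^1)}\le C.
\end{equation}
As $\FF\cdot\bm n=w\,\pd_{\bm n}\varphi=0$ on $\pd\Omega$, we have $\Div\FF\in L^2_0$ and $\PP\FF=\FF+\nabla\NN\Div\FF$. Now define
\[
p:=\NN\big(K^{-1}\Gv-\Div\FF\big).
\]
Then \eqref{w:p} holds by the definition of $\NN$, and \eqref{v} becomes \eqref{w:v}. Taking $\zeta=p$ in \eqref{w:p}, and using \eqref{ell} and \eqref{w:v}, we get
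\begin{equation}\label{pv}
\begin{gathered}
\norm{p}_{H^1}\le C(K^{-1}\gamma+\norm{\FF}),\qquad
\norm{p}_{H^2}\le C(K^{-1}\gamma+\norm{\FF}_{\bm H^1}),\\
\norm{\vv}_{\bm H^1}\le C(\gamma+K\norm{\FF}_{\bm H^1}).
\end{gathered}
\end{equation}

\paragraph{The uniform bound.}
By \eqref{F} and \eqref{pv}, the pressure term in \eqref{bound} is at most $C(1+K^{-1}\gamma_*)$. By \eqref{energy}, \eqref{H3} and \eqref{fgbound}, the other terms in the first line of \eqref{bound} are at most $C(1+K^{1/2})$. By \eqref{energy}, \eqref{prod}, \eqref{F} and \eqref{pv}, the bracket multiplying $K^{-1/2}$ is at most $C(K^{1/2}+K+\gamma_*)$. Since $K^{-1/2}\gamma_*\le\gamma_*+K^{-1}\gamma_*$, estimate \eqref{bound} follows. This completes the proof of Theorem \ref{thm}.\qed

\section{Discussion}\label{sec:disc}

\paragraph{Two dimensions.}
Inequalities \eqref{GN1}--\eqref{GN3} also hold for $\Omega\subset\R^2$, as one sees by applying them on $\Omega\times(0,1)$. Theorem \ref{thm} and its proof therefore carry over unchanged. The better exponents of \cite[Thm.~2.2]{GL} follow by estimating the products in the limit once more.

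Put $h:=1+\norm{\varphi}_{H^3}\in L^2(0,T)$. For $r>2$ and $\varepsilon:=\frac12-\frac1r$, the planar Gagliardo--Nirenberg inequality gives
\[
\norm{\varphi}_{L^\infty}+\norm{\nabla\varphi}_{L^r}\le Ch^{\varepsilon},\qquad
\norm{\nabla\varphi}_{L^\infty}+\norm{\nabla^2\varphi}_{L^r}\le Ch^{1/2+\varepsilon}.
\]
Since $H^1\subset L^s$ for all $s<\infty$, we may take $r$ close to $2$. Then $\varphi\vv,\FF\in L^a(\bm L^2)$ for all $a<2$, and $\FF\in L^a(\bm H^1)$ for all $a<\frac43$. By \eqref{w:ev} and \eqref{pv}, it follows that $\pd_t\varphi\in L^a((H^1)^*)$ and $p\in L^a(H^1)$ for $a<2$, and that $p\in L^a(H^2)$ and $\vv\in L^a(\bm H^1)$ for $a<\frac43$. Finally,
\[
\norm{\sigma\vv}\le\norm{\sigma}_{L^4}\norm{\vv}_{L^4}\le C\norm{\sigma}_{H^1}^{1/2}\norm{\vv}^{1/2}\norm{\vv}_{\bm H^1}^{1/2}.
\]
So for $a<\frac87$ we have $\pd_t\sigma=g\in L^a((H^1)^*)$.

\paragraph{Asymptotic limits.}
The limits of vanishing permeability and vanishing chemotaxis are deduced in \cite[\S6]{GL} from the uniform bound in the existence theorem. Estimate \eqref{bound} supplies that bound, and we do not repeat the deduction.

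\end{document}
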